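# Affine processes are Feller: a short proof of path regularity and the Riccati equations on general state spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuchiero and Teichmann proved that a stochastically continuous affine process on a closed subset of $\mathbb R^n$ has a càdlàg version, is a semimartingale with affine characteristics up to explosion, and is regular. We give a short proof of all these statements. We first show directly that the transition semigroup is Feller, which they left open. Regularity then follows from a compactness argument at a single starting point, without sample paths or stochastic calculus.

## 1. The theorem

### Setting

Let $D\subset\mathbb R^n$ be closed and contain affinely independent points $x_0,\dots,x_n$. Let $\lambda_0,\dots,\lambda_n$ be the corresponding barycentric coordinates. These are the affine functions with $\sum_j\lambda_j(x)=1$ and $\sum_j\lambda_j(x)x_j=x$. Let $B$ be the closed unit ball of $\mathbb R^n$. Extend the scalar product bilinearly to $\mathbb C^n$, and put
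$$e_u(y)=e^{\langle u,y\rangle},\qquad \mathcal U^m=\{u\in\mathbb C^n:|e_u|\le m\text{ on }D\},\qquad \mathcal U=\bigcup_{m\ge1}\mathcal U^m .$$
Each $\mathcal U^m$ is convex, contains $0$, and is invariant under translation by $i\mathbb R^n$.

Let $X$ be a time-homogeneous Markov process on $D$ with an absorbing cemetery $\Delta$. Denote its laws by $\mathbb P_x$, its sub-Markov kernels on $D$ by $p_t(x,\cdot)$, with $p_0(x,\cdot)=\delta_x$, and its semigroup by $P_t$. Give $D_\Delta=D\cup\{\Delta\}$ the topology of the one-point compactification. The process is *affine* if the following two conditions hold.

* **(A1)** The map $t\mapsto P_tf(x)$ is continuous for all $f\in C_b(D)$ and $x\in D$.
* **(A2)** For all $t\ge0$ and $u\in\mathcal U$ there are $\Phi(t,u)\in\mathbb C$ and $\psi(t,u)\in\mathbb C^n$ such that
$$P_te_u(x)=\Phi(t,u)e^{\langle\psi(t,u),x\rangle}\qquad(x\in D).$$

Put
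$$\mathcal Q=\{(t,u)\in\mathbb R_+\times\mathcal U:\Phi(s,u)\ne0\text{ for all }s\le t\},\qquad \mathcal Q^m=\mathcal Q\cap(\mathbb R_+\times\mathcal U^m).$$
On $\mathcal Q$ there is a unique choice of $\Phi,\psi$ that is continuous on each $\mathcal Q^m$ and satisfies $\Phi(0,u)=1$ and $\psi(0,u)=u$ (Lemma 1). As in [CT], we always use this choice.

Fix a truncation function $\chi:\mathbb R^n\to\mathbb R^n$, bounded and measurable with $\chi(\xi)=\xi$ near $0$. A *Lévy quadruple at* $x\in D$ consists of a vector $b$, a positive semidefinite matrix $a$, a number $\kappa\ge0$, and a measure $\nu$ on $(D-x)\setminus\{0\}$ that integrates $|\xi|^2\wedge1$. Its *exponent* is
$$q(u)=\langle b,u\rangle+\tfrac12\langle u,au\rangle-\kappa+\int\big(e^{\langle u,\xi\rangle}-1-\langle u,\chi(\xi)\rangle\big)\,\nu(d\xi),\qquad u\in\mathcal U.\tag{1}$$

**Theorem.** *Let $X$ be an affine process.*

**(a) Feller property and paths.** *$(P_t)$ is a strongly continuous semigroup on $C_0(D)$. The process has a version, the same for all $\mathbb P_x$, that is càdlàg in $D_\Delta$ and equals $\Delta$ from the time*
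$$\zeta=\inf\{t:X_t=\Delta\text{ or }X_{t-}=\Delta\}$$
*onwards. The augmented natural filtrations of this version are right-continuous, and it is strong Markov.*

**(b) Regularity.** *On $\mathcal Q$, the functions $\Phi$ and $\psi$ are continuously differentiable in $t$. The derivatives $F=\partial_t\Phi(0,\cdot)$ and $R=\partial_t\psi(0,\cdot)$ exist on $\mathcal U$ and are continuous on every $\mathcal U^m$. On $\mathcal Q$,*
$$\partial_t\Phi=\Phi\,F(\psi),\qquad\partial_t\psi=R(\psi).\tag{2}$$
*For every $x\in D$, the function $F+\langle R,x\rangle$ is the exponent of a Lévy quadruple $(b(x),a(x),\kappa(x),\nu(x,\cdot))$ at $x$. All four components are restrictions to $D$ of affine functions of $x$.*

**(c) Characteristics.** *Take the version in (a). Define the explosion time $\zeta_e$ to be $\zeta$ on $\{\zeta<\infty,\ X_{\zeta-}=\Delta\}$ and $\infty$ otherwise. Let $\tau$ be a stopping time with $\tau<\zeta_e$ on $\{\zeta_e<\infty\}$. Represent $\Delta$ by a Euclidean point $\partial\notin D$, passing to $\mathbb R^{n+1}$ if $D=\mathbb R^n$, and choose $\chi$ to vanish on $\partial-D$.*

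*Then, under every $\mathbb P_x$ with $x\in D$, the stopped process $X^\tau$ is a semimartingale. Its differential characteristics are $1_{\{s\le\tau\wedge\zeta\}}\big(b(X_{s-}),a(X_{s-}),K(X_{s-},\cdot)\big)$, where*
$$K(x,\cdot)=\nu(x,\cdot)+\kappa(x)\delta_{\partial-x}.$$

### Previous results

Kawazu and Watanabe [KW] treated $D=\mathbb R_+$. Duffie, Filipović and Schachermayer [DFS] developed the theory on $\mathbb R_+^k\times\mathbb R^{n-k}$, including the Feller property, with regularity as an assumption. Keller-Ressel, Schachermayer and Teichmann [KST1] removed that assumption. Regularity and the Feller property are also known for positive semidefinite matrices [CFMT] and for proper convex cones [CKMT].

For general state spaces I know of two proofs of regularity.

* Cuchiero and Teichmann [CT, Corollary 3.11 and Theorems 4.1, 4.3, 5.8, 6.4] prove the theorem above except for the Feller property. They obtain càdlàg paths by regularizing a continuum of martingales and analysing the directions in which a path might diverge. They then construct full and complete classes of functions, apply the structure theory of Markov semimartingales [ÇJPS], show that $\Phi$ and $\psi$ have finite variation, and use Itô's formula.
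* Keller-Ressel, Schachermayer and Teichmann [KST2] prove regularity on Borel state spaces by a martingale argument. They assume càdlàg paths and refer to Cuchiero and Teichmann for their existence.

Starting from (A1) and (A2), both routes therefore need the path construction of [CT, Section 3].

The Feller property on general state spaces is stated as an open problem in [CT]. As reported there, Veerman [V] proved it for a class of convex state spaces under an analyticity condition.

### What is new

The first new ingredient is the Feller property for every closed $D$. To my knowledge it has not been proved before. Its elementary proof replaces Sections 3 and 4 of [CT].

The second is a proof of (b) that uses only the kernels $p_t$. It gives differentiability, the Lévy–Khintchine form and the Riccati equations at once. Part (c) then becomes a short corollary rather than a step towards regularity.

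### Tools and credit

No result about affine processes is assumed. Besides basic measure theory, Lévy's continuity theorem and optional stopping, we use three textbook facts.

* **(T1)** Suppose $P_tC_0(D)\subset C_0(D)$ for all $t$, and $P_tf\to f$ pointwise as $t\downarrow0$ for $f\in C_0(D)$. Then $(P_t)$ is strongly continuous on $C_0(D)$, and the process has the path, filtration and strong Markov properties listed in (a). See [RY, Chapter III, (2.4), (2.7), (2.9), (2.10), (3.1)].
* **(T2)** The restriction of (1) to $i\mathbb R^n$ determines $(b,a,\kappa,\nu)$, whatever the support of the Lévy measure $\nu$. See [JS, Lemma II.2.44], and note that $\kappa=-q(0)$.
* **(T3)** Let $Y$ be a càdlàg adapted process in Euclidean space. Let $(b_s,a_s,K_s)$ be predictable Lévy triplets such that $|b_s|+|a_s|+\int(|\xi|^2\wedge1)K_s(d\xi)$ is pathwise locally integrable in $s$. Let $q_s$ be their exponents, given by (1) with $\kappa=0$. If $e_{iv}(Y_t)-\int_0^te_{iv}(Y_{s-})q_s(iv)\,ds$ is a local martingale for every real vector $v$, then $Y$ is a semimartingale with these differential characteristics [JS, Theorem II.2.42]. This is used only for (c).

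Several ideas come from earlier work. Real exponentials give the Feller property in [DFS, CFMT, CKMT]. The splitting along the span of $\operatorname{Re}\mathcal U$ and the test functions $\int_0^tP_se_u\,ds$ appear in [CT]. Lemma 2 is a variant of the classical compactness proof of the Lévy–Khintchine formula [Fe, Chapter XVII]. Controlling small-time kernels by smooth functions in the domain of the generator goes back to Hunt [H]. Rescaling a small-time increment by its own size also occurs in [KST2].

## 2. Continuous coefficients

The following normalization is known; compare [KST2, Proposition 2.4] and [CT, Proposition 2.6]. The proof given here also shows that the continuity of $\psi$, which is part of the definition in [CT], need not be assumed.

**Lemma 1.** *The set $\mathcal Q^m$ is relatively open in $\mathbb R_+\times\mathcal U^m$ and contains $\{0\}\times\mathcal U^m$. On $\mathcal Q$ there is a unique choice of $\Phi,\psi$ that is continuous on each $\mathcal Q^m$ and satisfies $\Phi(0,u)=1$ and $\psi(0,u)=u$. For this choice, $\Phi=e^\phi$ with $\phi$ continuous on each $\mathcal Q^m$ and $\phi(0,u)=0$. Moreover, $\psi(\mathcal Q)\subset\mathcal U$.*

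*Proof.* Let $(t_k,u_k)\to(t,u)$ in $\mathbb R_+\times\mathcal U^m$. The measures $p_{t_k}(x,\cdot)$ converge weakly and so are tight, while $e_{u_k}\to e_u$ boundedly and locally uniformly on $D$. Hence $(t,u)\mapsto P_te_u(x)$ is continuous on $\mathbb R_+\times\mathcal U^m$. Its zero set is that of $\Phi$ and misses $\{t=0\}$. The first assertion follows by compactness of $[0,t]$.

The set $\mathcal Q^m$ is contractible: shrink $t$ to $0$, and then $u$ to $0$. So $P_te_u(x)$ has a unique continuous logarithm $\ell_x(t,u)$ on $\mathcal Q^m$ with $\ell_x(0,0)=0$. By uniqueness, these logarithms agree for different $m$, and $\ell_x(0,u)=\langle u,x\rangle$.

By (A2), the continuous function $\ell_x-\sum_j\lambda_j(x)\ell_{x_j}$ takes values in the countable set $2\pi i\big(\mathbb Z+\sum_j\lambda_j(x)\mathbb Z\big)$. It vanishes at $(0,0)$, so it vanishes on the connected set $\mathcal Q^m$. Thus $\ell_x=\phi+\langle\psi,x\rangle$, with continuous coefficients that have the required initial values.

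If $(\Phi',\psi')$ is another such choice, then $\langle\psi'-\psi,x_j-x_0\rangle$ is continuous, lies in $2\pi i\mathbb Z$, and vanishes at $t=0$. Hence $\psi'=\psi$ and $\Phi'=\Phi$. Finally, $P_te_u$ is bounded on $D$, so $\psi(t,u)\in\mathcal U$ when $\Phi(t,u)\neq0$. ∎

## 3. The Feller property: proof of (a)

By (A1) and (T1), it suffices to prove $P_tC_0(D)\subset C_0(D)$. By the semigroup property, we need this only for small $t$. By (A2) and Lévy's continuity theorem, $y\mapsto p_t(y,\cdot)$ is weakly continuous. So $P_tf$ is continuous for $f\in C_0(D)$, and it remains to show that it vanishes at infinity.

Let $W\subset\mathbb R^n$ be the linear span of $\operatorname{Re}\mathcal U$, and let $\Pi$ be the orthogonal projection onto $W$. Since $\operatorname{Re}\mathcal U\subset\mathcal U$, the space $W$ has a basis $u_1,\dots,u_d$ of real elements of $\mathcal U$, where possibly $d=0$. Let $v_1,\dots,v_n$ be the standard basis of $\mathbb R^n$.

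By Lemma 1, $\operatorname{Re}\psi$ takes values in $W$ on $\mathcal Q$, and the following hold for all sufficiently small $t$:

* $(t,u)\in\mathcal Q$ for all $u\in iB\cup\{u_1,\dots,u_d\}$;
* the vectors $\operatorname{Re}\psi(t,u_j)$, $1\le j\le d$, form a basis of $W$;
* the vectors $\operatorname{Im}\big(\psi(t,iv_j)-\psi(t,0)\big)$, $1\le j\le n$, form a basis of $\mathbb R^n$.

Fix such a $t$. Write $\mu_y=p_t(y,\cdot)$ and $\hat\mu_y(v)=P_te_{iv}(y)$.

**Claim.** *For every compact $C\subset D$ and every $\delta>0$, the set $S=\{y\in D:\mu_y(C)\ge\delta\}$ is bounded.*

The claim completes the proof. Indeed, given $f\in C_0(D)$ and $\delta>0$, choose $C$ with $|f|\le\delta$ outside $C$. Then $|P_tf|\le\delta(1+\|f\|_\infty)$ outside $S$.

To prove the claim, we may assume $S\neq\emptyset$.

*Step 1: $\Pi y$ is bounded on $S$.* For $y\in S$,
$$0<\delta\min_Ce_{u_j}\le P_te_{u_j}(y)=|\Phi(t,u_j)|\,e^{\langle\operatorname{Re}\psi(t,u_j),y\rangle}\le\sup_De_{u_j}<\infty .$$
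So each $\langle\operatorname{Re}\psi(t,u_j),y\rangle$ is bounded on $S$. Since these vectors form a basis of $W$, the projection $\Pi y$ is bounded on $S$.

*Step 2: the functions $\hat\mu_y$, $y\in S$, are uniformly equicontinuous.* For $v\in B$ we have
$$|\hat\mu_y(v)|=|\Phi(t,iv)|\,e^{\langle\operatorname{Re}\psi(t,iv),\Pi y\rangle}.$$
Step 1 therefore gives
$$\inf_{y\in S,\,v\in B}|\hat\mu_y(v)|>0,\qquad \omega(v):=\sup_{y\in S}\big(\hat\mu_y(0)^2-|\hat\mu_y(v)|^2\big)\to0\quad(v\to0).\tag{3}$$
Integrate the inequality
$$|e_{iv}(z)-1|^2\le2|e_{iv}(z)-e_{iv}(z')|^2+2|v|^2|z'|^2$$
over $(z,z')\in D\times C$ against $\mu_y\otimes\mu_y$. The integral of $|e_{iv}(z)-e_{iv}(z')|^2$ over all of $D\times D$ equals $2(\hat\mu_y(0)^2-|\hat\mu_y(v)|^2)$. With Cauchy–Schwarz we obtain, for $y\in S$ and all $v'\in\mathbb R^n$,
$$|\hat\mu_y(v'+v)-\hat\mu_y(v')|^2\le\int|e_{iv}-1|^2\,d\mu_y\le\frac{4\omega(v)+2|v|^2\max_{z'\in C}|z'|^2}{\delta}.$$
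The right side tends to $0$ as $v\to0$.

*Step 3: $S$ is bounded.* By Step 2 and (3), there is an integer $N$ such that
$$|\hat\mu_y(v)/\hat\mu_y(v')-1|<1\qquad(y\in S,\ \ v,v'\in B,\ \ |v-v'|\le1/N).$$
A continuous argument of $\hat\mu_y$ thus changes by less than $\pi/2$ along any segment in $B$ of length $1/N$. Hence it changes by at most $N\pi/2$ between $0$ and $v_j$.

One such argument is $v\mapsto\operatorname{Im}\phi(t,iv)+\langle\operatorname{Im}\psi(t,iv),y\rangle$. Therefore
$$\big\langle\operatorname{Im}\big(\psi(t,iv_j)-\psi(t,0)\big),\,y\big\rangle$$
is bounded on $S$ for each $j$. These $n$ vectors form a basis of $\mathbb R^n$, so $S$ is bounded. ∎

## 4. Regularity: proof of (b)

We may take $\chi$ continuous with compact support. Replacing $\chi$ by $\chi'$ only adds $\int(\chi'-\chi)\,d\nu$ to $b$, which preserves affine dependence on $x$.

Fix $x\in D$. For a Lévy quadruple at $x$, and a complex function $f\in C^2(\mathbb R^n)$ that is bounded on $D$, put
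$$\begin{aligned}Lf={}&\langle b,\nabla f(x)\rangle+\tfrac12\operatorname{tr}\big(a\nabla^2f(x)\big)-\kappa f(x)\\&+\int\big(f(x+\xi)-f(x)-\langle\nabla f(x),\chi(\xi)\rangle\big)\,\nu(d\xi).\end{aligned}$$
Then $Le_u=q(u)e_u(x)$ for $u\in\mathcal U$. Give $C^2(\mathbb R^n)$ the topology of locally uniform convergence of derivatives of order at most two. Taylor's formula and dominated convergence show that
$$f_k\to f\text{ in }C^2(\mathbb R^n)\ \text{ and }\ \sup_k\sup_D|f_k|<\infty\quad\Longrightarrow\quad Lf_k\to Lf.\tag{4}$$
In particular, $q$ is continuous on each $\mathcal U^m$.

We do not yet know that $P_hf(x)-f(x)$ is of order $h$. We therefore divide by a quantity $N_h\ge h$ chosen to make compactness automatic. This step does not use the affine property.

**Lemma 2.** *There are numbers $N_h>0$, a sequence $h\downarrow0$, a number $\theta\ge0$, and a Lévy quadruple at $x$ such that, along this sequence,*
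$$\frac h{N_h}\to\theta,\qquad\frac{P_hf(x)-f(x)}{N_h}\to Lf$$
*for every $f\in C^2(\mathbb R^n)$ with $f|_D\in C_0(D)$. Moreover, $\theta$ and the quadruple are not both zero.*

*Proof.* Write $\xi\ne0$ in polar form $\xi=r\sigma$. Let $Z$ be the closure of $(D-x)\setminus\{0\}$ in the compact space $[0,\infty]\times S^{n-1}$ of pairs $(r,\sigma)$. Since $D$ is closed, the part of $Z$ with $0<r<\infty$ is exactly $(D-x)\setminus\{0\}$. Put
$$\kappa_h=1-p_h(x,D),\qquad b_h=\int\chi(y-x)\,p_h(x,dy),\qquad\rho_h(d\xi)=(|\xi|^2\wedge1)\,p_h(x,x+d\xi).$$
Regard $\rho_h$ as a measure on $Z$, and set
$$N_h=h+\kappa_h+|b_h|+\rho_h(Z).$$
By compactness, along some sequence $h\downarrow0$,
$$N_h^{-1}(h,\kappa_h,b_h,\rho_h)\to(\theta,\kappa',b,\rho),$$
with weak convergence on $Z$ in the last component. In particular,
$$\theta+\kappa'+|b|+\rho(Z)=1.\tag{5}$$

For $f$ as in the statement, the function
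$$Tf(\xi)=\frac{f(x+\xi)-f(x)-\langle\nabla f(x),\chi(\xi)\rangle}{|\xi|^2\wedge1}$$
extends continuously to $Z$. Its value at $r=0$ is $\frac12\langle\sigma,\nabla^2f(x)\sigma\rangle$, and its value at $r=\infty$ is $-f(x)$. We have the exact identity
$$P_hf(x)-f(x)=-\kappa_hf(x)+\langle b_h,\nabla f(x)\rangle+\int_ZTf\,d\rho_h .$$
Divide by $N_h$ and pass to the limit. The result is $Lf$ for the quadruple given by $b$ and
$$a=\int_{\{r=0\}}\sigma\sigma^{\top}d\rho,\qquad\kappa=\kappa'+\rho(\{r=\infty\}),\qquad\nu=\frac{1_{\{0<r<\infty\}}}{|\xi|^2\wedge1}\,\rho .$$
By (5), $\theta+\kappa+|b|+\operatorname{tr}a+\int(|\xi|^2\wedge1)\,d\nu=1$. ∎

**Lemma 3.** *There is a Lévy quadruple at $x$ whose exponent $q_x$ satisfies*
$$P_te_u(x)-e_u(x)=\int_0^tq_x(\psi(s,u))\,P_se_u(x)\,ds\qquad\big((t,u)\in\mathcal Q\big).\tag{6}$$
*The integrand is continuous in $s$.*

*Proof.* Take $\theta$ and $L$ from Lemma 2, and let $q$ be the corresponding exponent. Define
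$$E_{s,u}(y)=\Phi(s,u)e^{\langle\psi(s,u),y\rangle}\qquad(y\in\mathbb R^n).$$
The map $(s,u)\mapsto E_{s,u}$ is continuous from $\mathcal Q^m$ to $C^2(\mathbb R^n)$. On $D$ we have $E_{s,u}=P_se_u$, so $|E_{s,u}|\le m$ there. By (4),
$$LE_{s,u}=q(\psi(s,u))\,P_se_u(x)$$
is continuous in $s$.

Fix $(t,u)\in\mathcal Q^m$, and let $\gamma$ be the uniform probability measure on $B$. For small $\varepsilon>0$, Lemma 1 gives $[0,t]\times(u+i\varepsilon B)\subset\mathcal Q^m$. Put
$$f_\varepsilon=\int e_{u+i\varepsilon v}\,\gamma(dv),\qquad g_\varepsilon=\int_0^t\!\!\int E_{s,u+i\varepsilon v}\,\gamma(dv)\,ds\ \in C^2(\mathbb R^n).$$
Since $f_\varepsilon(y)=e_u(y)\hat\gamma(\varepsilon y)$, the Riemann–Lebesgue lemma gives $f_\varepsilon|_D\in C_0(D)$. On $D$ we have $g_\varepsilon=\int_0^tP_sf_\varepsilon\,ds$, and this belongs to $C_0(D)$ by (a). So Lemma 2 applies to $g_\varepsilon$.

By the semigroup property and (A1), as $h\downarrow0$,
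$$\frac{P_hg_\varepsilon(x)-g_\varepsilon(x)}h=\frac1h\Big(\int_t^{t+h}-\int_0^h\Big)P_sf_\varepsilon(x)\,ds\to P_tf_\varepsilon(x)-f_\varepsilon(x).$$
Multiplying by $h/N_h$ and using Lemma 2 gives
$$\theta\big(P_tf_\varepsilon(x)-f_\varepsilon(x)\big)=Lg_\varepsilon .$$

Now let $\varepsilon\downarrow0$. Then $f_\varepsilon\to e_u$ boundedly and pointwise on $D$. Also $g_\varepsilon\to\int_0^tE_{s,u}\,ds$ in $C^2(\mathbb R^n)$, with $|g_\varepsilon|\le mt$ on $D$. By (4) and Fubini's theorem,
$$\theta\big(P_te_u(x)-e_u(x)\big)=\int_0^tLE_{s,u}\,ds=\int_0^tq(\psi(s,u))\,P_se_u(x)\,ds.\tag{7}$$

Suppose $\theta=0$. Dividing (7) by $t$ and letting $t\downarrow0$ gives $q(u)=0$ for every $u\in\mathcal U$. By (T2) the quadruple is zero, contrary to Lemma 2. Hence $\theta>0$, and dividing the quadruple by $\theta$ gives (6). ∎

*Proof of (b).* By (6), $t\mapsto P_te_u(x)$ is continuously differentiable as long as $(t,u)\in\mathcal Q$. It does not vanish there, so its continuous logarithm is also continuously differentiable, and
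$$\partial_t\big(\phi(t,u)+\langle\psi(t,u),x\rangle\big)=q_x(\psi(t,u))\qquad(x\in D).\tag{8}$$
Taking $x=x_0,\dots,x_n$ shows that $\phi$, $\psi$ and $\Phi=e^\phi$ are continuously differentiable in $t$. At $t=0$, equation (8) reads
$$F(u)+\langle R(u),x\rangle=q_x(u)\qquad(x\in D,\ u\in\mathcal U).\tag{9}$$
Since each $q_{x_j}$ is continuous on $\mathcal U^m$, so are $F$ and $R$. Substituting (9) into (8) and comparing coefficients gives (2).

By (9), $q_x=\sum_j\lambda_j(x)q_{x_j}$. Move the terms with $\lambda_j(x)<0$ to the left. On $i\mathbb R^n$ both sides are then Lévy–Khintchine exponents, so (T2) gives
$$\big(b(x),a(x),\kappa(x),\nu(x,\cdot)\big)=\sum_j\lambda_j(x)\big(b(x_j),a(x_j),\kappa(x_j),\nu(x_j,\cdot)\big).$$
The right side is an affine function of $x\in\mathbb R^n$. ∎

Inserting the constant and linear parts of this affine function into (1) gives the separate formulas for $F$ and $\langle R,x\rangle$ in [CT, Theorem 6.4]. The signed measures in those formulas are linear combinations of the $\nu(x_j,\cdot)$, so the integrals converge absolutely for every $u\in\mathcal U$.

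## 5. Characteristics: proof of (c)

Let $Y=X^\tau$, with $\Delta$ represented by $\partial$. Since $\tau$ precedes any explosion, $Y$ is càdlàg in Euclidean space. Hence the stopping times $\tau_k=\inf\{s:|Y_s|>k\}$ increase to $\infty$.

Fix $u\in i\mathbb R^n$. On $D$ put
$$G_h=\frac1h\int_0^hP_se_u\,ds,\qquad H_h=\frac{P_he_u-e_u}h,$$
and let both functions vanish at the cemetery. They are bounded and continuous on $D$, and $P_tG_h-G_h=\int_0^tP_sH_h\,ds$. By the Markov property,
$$G_h(X_t)-\int_0^tH_h(X_s)\,ds$$
is a right-continuous martingale.

Stop this martingale at $\tau\wedge\tau_k$ and let $h\downarrow0$. We have $G_h\to e_u$ boundedly and pointwise on $D$. By (b), $H_h(y)\to q_y(u)e_u(y)$ uniformly on bounded subsets of $D$. Bounded convergence shows that
$$M^u_t=1_{\{Y_t\in D\}}e_u(Y_t)-\int_0^{t\wedge\tau\wedge\zeta}q_{X_s}(u)\,e_u(X_s)\,ds$$
is a local martingale, with localizing sequence $(\tau_k)$.

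Since $q_y(0)=-\kappa(y)$, the local martingale $M^{iv}+e_{iv}(\partial)(1-M^0)$ equals
$$e_{iv}(Y_t)-\int_0^{t\wedge\tau\wedge\zeta}e_{iv}(X_s)\Big(q_{X_s}(iv)+\kappa(X_s)e^{i\langle v,\partial-X_s\rangle}\Big)\,ds .$$
If we have passed to $\mathbb R^{n+1}$, then in $M^{iv}$ and $q_y(iv)$ the vector $v$ is replaced by its projection onto $\mathbb R^n$.

Because $\chi(\partial-X_s)=0$, the expression in large parentheses is the exponent of the triplet $(b(X_s),a(X_s),K(X_s,\cdot))$. We may replace $X_s$ by $X_{s-}$ in the time integral. The integrability condition of (T3) holds because $b,a,\kappa,\nu$ are affine and the paths of $Y$ are locally bounded. Now (T3) gives (c). ∎

Subtracting the finite-variation process $\partial\,1_{\{\zeta\le t\wedge\tau\}}$ from $Y$ shows that $X1_{[0,\zeta)}$, stopped at $\tau$, is also a semimartingale. If there is no explosion, one may take $\tau=\infty$. This is the remaining assertion of [CT, Theorem 5.8]. When explosion is possible, that assertion must be read in this localized sense, since the path has no finite left limit at $\zeta_e$.
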